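\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ba}{\backslash}
\newcommand{\Eff}{\Lambda_{\rm eff}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\htt}{ht}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\re}{Re}
\newcommand{\sub}[1]{\par\bigskip\noindent{\bf #1}\quad}
\newenvironment{stat}[1]{\par\medskip\noindent{\bf #1}\quad\itshape}{\par\medskip}
\newenvironment{pf}[1][Proof]{\par{\em #1.}}{\hfill$\Box$\par\medskip}
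\numberwithin{equation}{section}

\title{Toric bundles over flag varieties:\\ height zeta functions by finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

\sub{1.1}
Let $Y$ be a smooth projective variety of positive dimension over a number field $F$. An adelic metrization $\cL$ of a line bundle $L$ defines a height $H_{\cL}$ on $Y(F)$. For an open subset $U\subset Y$ put
$$
N_U(\cL,H)=\#\{y\in U(F)\mid H_{\cL}(y)\le H\},\qquad
Z_U(\cL,s)=\sum_{y\in U(F)}H_{\cL}(y)^{-s}.
$$
Suppose that the effective cone $\Eff(Y)\subset\Pic(Y)_\R$ is polyhedral and has $[L]$ in its interior. Let $a(L)$ be the least real number $a$ with $a[L]+[K_Y]\in\Eff(Y)$, and let $b(L)$ be the codimension of the smallest face containing $a(L)[L]+[K_Y]$. The conjectures of \cite{BM,FMT} predict that $N_U(\cL,H)$ grows like $H^{a(L)}(\log H)^{b(L)-1}$ for suitable $U$.

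\sub{1.2}
We consider the following varieties. The data are a split, simply connected semi-simple group $G$ over $F$, a parabolic $F$-subgroup $P$, a split torus $T$, a smooth projective toric variety $X\supset T$, and a homomorphism $\eta:P\to T$. Let $P$ act on $X\times G$ by $(x,g)\cdot p=(x\eta(p),p^{-1}g)$ and put
$$
Y=(X\times G)/P,\qquad Y^o=(T\times G)/P,\qquad W=P\ba G.
$$
Then $\pi:Y\to W$ is a locally trivial bundle with fiber $X$.

Strauch and Tschinkel proved the prediction for $U=Y^o$ and every $L$ as above \cite[Theorem 5.6]{ST}. They showed that $Z_{Y^o}(\cL,s)$, for a natural metrization $\cL$, continues meromorphically past $\re s=a(L)$, where its only pole is one of order $b(L)$ at $a(L)$. We give a short proof of this theorem, in the same generality and for the same metrization (Theorem 6.3).

The proof in \cite{ST} combines Poisson summation on $T$, bounds for Hecke $L$-functions, the continuation and growth of twisted Eisenstein series, and an iterated residue theorem in several complex variables. A further argument shows that the leading coefficient is not zero. None of these steps is needed below.

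\sub{1.3}
The cone $\Eff(Y)$ is generated by explicit divisors $D_i$, $i\in I$. We refine the corresponding heights to classes in the Arakelov class group $\cC$ of $F$. Leaving out the archimedean places of the fiber, we obtain a positive measure $\mu$ on $\cC^I$ and a formula
$$
Z_{Y^o}(\cL,a(L)(1+s))={\rm const}\cdot\int\Psi_s\,d\mu
$$
with an elementary function $\Psi_s$. All the arithmetic lies in one property of $\mu$. A bounded translation of the $i$-th coordinate changes $\mu$ by $O(e^{-\theta u_i})$ near the points where this coordinate has degree $u_i$. This comes from counting lattice points in $F$ and in $F^2$.

The function $\Psi_0$ decays exponentially away from a polyhedral cone $\cF$ of dimension $b(L)$. Translation by a normalized generator of $\cF$ multiplies $\Psi_s$ by $e^{-s}$. We apply to $\mu$ one difference operator for each generator. This multiplies the zeta function by a power of $1-e^{-s}$, and it makes the measure decay exponentially along $\cF$. The new integral therefore converges to the left of $\re s=0$, which gives the continuation. Since $\mu$ and $\Psi_s$ are positive for real $s$, the order of the pole is found by comparison with an integral over a cone.

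\sub{1.4}
The theorem includes the cases of split flag varieties \cite{FMT} and split toric varieties \cite{BT2}. Chambert-Loir and Tschinkel \cite{CT} sharpened the residue method, allowed other bases and obtained power-saving error terms. Thus the error term in Theorem 6.3 is not claimed as new. For general $L$ they refer to \cite{BT2,ST} for the exact order of the pole.

Counting with all heights at once was proposed by Peyre \cite{Pe}. Over $\mathbf Q$ it was carried out by lattice point methods for toric varieties in \cite{Bon}, building on \cite{Sa,PS}, and by homogeneous dynamics for flag varieties in \cite{HS}, building on \cite{MS}. Takloo-Bighash, Tanimoto and Tschinkel \cite{TTT} use translated height boxes, with one ideal sum for each boundary divisor, to prove the anticanonical asymptotic for many equivariant compactifications. They discuss toric bundles in their section 42. The main theorems of these papers are asymptotic formulas and do not assert a continuation of the zeta function.

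Several ideas below are borrowed. The heights are those of \cite{ST}, and the M\"obius inversion in section 4 is that of \cite{BT1,Sa}. Lemma 2.3 is a form of Schanuel's count \cite{Sc}. Lemma 9.2 is a real-variable version of the classical continuation of Eisenstein series by rank one reduction and convexity \cite[Appendix I]{La2}. The constancy of the residue in Lemma 9.3 goes back to Langlands \cite{La1}, and the passage from a Borel subgroup to $P$ by a residue is used in \cite{FMT,ST}. Our hypothesis on $\mu$ is akin to those of the hyperbola method \cite{BB,PS}, and multiplying by factors $1-e^{-s}$ is the familiar way to sum a geometric series over a cone. What we add is the notion of a steady measure and the arguments of sections 6 and 7.

Besides standard algebraic number theory and geometry, we quote three classical facts about reductive groups, stated in 9.1, and the Tauberian theorems stated in 6.3. No result of \cite{ST} is assumed.

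Section 2 introduces steady measures. Sections 3 and 4 attach such measures to $W$ and $X$, and section 5 derives the integral formula. The continuation is proved in section 6 and the order of the pole is found in section 7. The proofs of the statements in sections 2 and 3 occupy sections 8 and 9, which do not depend on sections 4--7.

\bigskip\noindent{\bf Some notations.}\quad
We write $\A$ for the adeles of $F$, $n_F$ for its degree and $w_F$ for the number of its roots of unity. The absolute value $|\cdot|_v$ is the module of $F_v$. For finite $v$, $q_v$ is the order of the residue field, and $\log q_v=1$ for $v|\infty$. Ideals are integral and non-zero. The unit mass at $x$ is $\delta_x$, and $\mu(\phi)=\int\phi\,d\mu$. For $u\in\R^I$ we put $|u|=\sum|u_i|$. The letters $\theta$ and $\epsilon$ denote small positive constants, which may change from one statement to the next.

\section{Steady measures}

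\sub{2.1}
Let $\cD=\cD_f\oplus\cD_\infty=\bigoplus_{v\nmid\infty}\Z\oplus\bigoplus_{v|\infty}\R$ be the group of Arakelov divisors, with $\deg d=\sum d_v\log q_v$. An idele $t$ has the divisor $\dv t=(-\log|t_v|_v/\log q_v)_v$. An ideal $\fa$ is an effective element of $\cD_f$ of degree $\log\Nm\fa$. Put $\cC=\cD/\dv F^*$ and write $[d]$ for the class of $d$.

The group $\cC$ has finitely many components, $\cD_\infty\to\cC$ is a covering of the identity component, and $\deg:\cC\to\R$ has compact kernel. We fix an archimedean place and use it to embed $\R$ in $\cC$ as a section of $\deg$. The Haar measure $dx$ is normalized so that its image under $\deg$ is Lebesgue measure. Each component carries the Euclidean metric coming from $\cD_\infty$.

\sub{2.2}
Let $I$ be a finite set. For $x\in\cC^I$ put $\bar x=(\deg x_i)_i\in\R^I$. A {\em test function} on $\cC^I$ is a compactly supported function which is Lipschitz on each component. Its norm $\|\phi\|$ is the sum of its supremum and its Lipschitz constant. For $u\in\R^I$ and a signed Radon measure $\mu$ define
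$$
\Box_u=\{x\mid |\bar x_i-u_i|\le1\ \text{for all }i\},\qquad
\|\mu\|_u=\sup\{|\mu(\phi)|\mid \operatorname{supp}\phi\subset\Box_u,\ \|\phi\|\le1\}.
$$
The functions $\chi_u(x)=\prod_i\max(0,1-|\bar x_i-u_i|)$, $u\in\Z^I$, form a partition of unity. In particular, for positive $\mu$, the numbers $\|\mu\|_u$ are bounded if and only if the masses $\mu(\Box_u)$ are bounded.

For $z\in\cC^I$ put $\nabla_z\mu=\mu-\delta_z*\mu$. These operators commute, and $\|\delta_z*\mu\|_u=\|\mu\|_{u-\bar z}$. We shall often use the following consequence.
\begin{equation}\label{inherit}
\begin{array}{c}
\text{A bound $\|\mu\|_u\ll e^{g(u)}$, with $g$ Lipschitz on $\R^I$,}\\
\text{is inherited by $\nabla_z\mu$, uniformly for bounded $\bar z$.}
\end{array}
\end{equation}
A {\em step in direction $i$} is an element $z$ of the $i$-th factor of $\cC^I$ with $|\deg z|\le1$. A subset of $\cC^I$ is {\em bounded below} if all $\bar x_i$ are bounded below on it.

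\begin{stat}{Definition.}
A positive Radon measure $\mu$ on $\cC^I$ is {\em steady} if its support is bounded below and, for some $\theta>0$,
$$
\|\mu\|_u\ll1,\qquad \|\nabla_z\mu\|_u\ll e^{-\theta u_i},
$$
uniformly for $u\in\R^I$, $i\in I$ and steps $z$ in direction $i$.
\end{stat}

The exponent $\theta$ may always be decreased.

\begin{stat}{Lemma 2.2}
a) A steady measure $\mu$ has a density $\dens\mu\ge0$. This means that, for every test function $\phi$,
$$
\mu(\phi(\,\cdot-x))\to\dens\mu\cdot\int\phi\qquad\text{as }\min_i\bar x_i\to\infty .
$$
Moreover $s^{\#I}\int e^{-s\sum\bar x_i}d\mu\to\dens\mu$ as $s\to0^+$.

b) A tensor product of steady measures is steady, and the densities multiply.

c) Let $\mu$ be steady. Let $\mathfrak m$ be a signed measure with support bounded below and $\int e^{\epsilon|\bar x|}d|\mathfrak m|<\infty$. If $\mathfrak m*\mu$ is positive, then it is steady with density $\mathfrak m(\cC^I)\dens\mu$.

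d) Let $\mu$ be positive with support bounded below. Suppose that $\|\prod_{i\in I}\nabla_{z_i}\mu\|_u\ll e^{-\theta|u|}$, uniformly in $u$ and in the steps $z_i$ in direction $i$. Then $\mu$ is steady.
\end{stat}

\sub{2.3}
Give $F_v^r$ the norm $\|\cdot\|_v$ which is the maximum norm for finite $v$, the Euclidean norm for real $v$, and the square of the Hermitian norm for complex $v$. For $g\in GL_r(\A)$ and a non-zero row vector $\xi\in F^r$, let $\htt(\xi g)\in\cC$ be the class of the divisor $(\log\|\xi g_v\|_v/\log q_v)_v$. It depends only on the line $F\xi$. Put
$$
\cZ=\sum_{\fa}\delta_{[\fa]},\qquad
\cP_g=\sum_{\xi\in\mathbf P^{r-1}(F)}\delta_{\htt(\xi g)},\qquad
h_{\min}(g)=\min_\xi\deg\htt(\xi g).
$$

\begin{stat}{Lemma 2.3}
Let $\theta=1/(2n_F)$. There are $C_1,C_2>0$ such that the following holds for all $u\in\R$ and $g\in GL_2(\A)$, with implied constants depending only on $F$:

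a) $\|\cZ-C_1e^{\bar x}dx\|_u\ll e^{(1-\theta)u}$;

b) $\|\cP_g-C_2|\det g|^{-1}e^{2\bar x}dx\|_u\ll e^{(2-\theta)(u-h_{\min}(g))}$;

c) $2h_{\min}(g)\le\log|\det g|+O(1)$.
\end{stat}

Both lemmas are proved in section 8.

\section{Generalized flag varieties}

\sub{3.1}
Fix a split maximal torus $S$ and a Borel subgroup $B$ with $S\subset B\subset P$. Let $\Delta$ be the set of simple roots and $\varpi_\alpha$ the fundamental weights. For a parabolic subgroup $Q\supset B$, let $G_Q\supset S$ be its Levi subgroup, $\Delta^Q$ the set of simple roots of $G_Q$, and $\Delta_Q=\Delta-\Delta^Q$. The $\varpi_\alpha$ with $\alpha\in\Delta_Q$ form a basis of the characters of $Q$. Let $2\rho_Q$ be the sum of the roots in the unipotent radical of $Q$.

Let $\K=\prod\K_v$ be the standard maximal compact subgroup of $G(\A)$ attached to a Chevalley basis. The Iwasawa decomposition holds for $G$ with $\K$, and for $G_Q$ with $\K\cap G_Q(\A)$. For $\alpha\in\Delta$, the root homomorphism $\iota_\alpha:SL_2\to G$ maps the standard maximal compact subgroup of $SL_2(\A)$ into $\K$. Define
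$$
h:G(\A)\to\cC^\Delta,\qquad h_\alpha(bk)=[\dv\varpi_\alpha(b)]\quad(b\in B(\A),\ k\in\K).
$$
For $\alpha\in\Delta_Q$ this formula remains valid with $b\in Q(\A)$, so $h_\alpha$ is left $Q(F)$-invariant. We regard a character $\lambda$ of $B$ as the linear form $\lambda(u)=\sum\langle\lambda,\check\alpha\rangle u_\alpha$ on $\R^\Delta$. Then $\log|\lambda(b)|=-\lambda(\bar h(bk))$.

A character $\lambda$ of $P$ defines a line bundle $L_\lambda$ on $W$. Its local sections are the functions on $G$ with $f(pg)=\lambda(p)^{-1}f(g)$. The norm of $f$ at $Pk$, $k\in\K_v$, is defined as $|f(k)|_v$. The resulting height of $P\gamma\in W(F)=P(F)\ba G(F)$ is $\exp\lambda(\bar h(\gamma))$. The anticanonical bundle is $L_{2\rho_P}$. For all this see \cite[\S2]{FMT}.

The bundles $L_{\varpi_\alpha}$ are globally generated and their product is ample. Put $h_P=(h_\alpha)_{\alpha\in\Delta_P}$. It follows that $h_P(W(F))$ is bounded below, and by Northcott's theorem only finitely many points of $W(F)$ have $h_P$ in a given compact set. Taking $P=B$, and using $h(bkg)=h(b)+h(kg)$, we see that $h(G(F)g)$ is bounded below for each $g\in G(\A)$.

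\sub{3.2}
We attach to $W$ the following measure on $\cC^{\Delta_P}$:
$$
\mu_W=\sum_{\gamma\in P(F)\ba G(F)}e^{-2\rho_P(\bar h(\gamma))}\,\delta_{h_P(\gamma)}.
$$

\begin{stat}{Proposition 3.2}
The measure $\mu_W$ is steady and has positive density.
\end{stat}

The proof is given in section 9.

\section{Toric varieties}

\sub{4.1}
Let $M$ and $N$ be the lattices of characters and cocharacters of $T$, and let $\Sigma$ be the fan of $X$. For each ray $i\in\Sigma_1$ let $n_i\in N$ be its primitive generator and $X_i$ its divisor. Call $J\subset\Sigma_1$ {\em admissible} if it is the set of rays of a cone of $\Sigma$.

The fan is complete and regular. So every element of $N_\R$ is uniquely a non-negative combination of the $n_i$ with admissible support, and for elements of $N$ the coefficients are integers. Doing this at every place, we write each $d\in N\otimes\cD$ as
$$
d=\sum_{i\in\Sigma_1}n_i\otimes j_i(d),\qquad j_i(d)\in\cD\ \text{effective}.
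$$
The map $j=(j_i)$ identifies $N\otimes\cD_f$ with the set of tuples of ideals $(\fa_i)$ such that $\{i\mid \fp\text{ divides }\fa_i\}$ is admissible for every prime $\fp$.

We also write $\dv$ for the map $T(\A)=N\otimes\A^*\to N\otimes\cD$. In the standard adelic metric on $\mathcal O(X_i)$, the canonical section has norm $q_v^{-j_i(\dv t)_v}$ at $t\in T(F_v)$ \cite{BT1}. This metric is invariant under the maximal compact subgroup of $T(F_v)$.

\sub{4.2}
We attach to $X$ the following measure on $\cC^{\Sigma_1}$:
$$
\mu_X=\sum_{d\in N\otimes\cD_f}e^{-\sum_i\deg j_i(d)}\,\delta_{[j(d)]}.
$$

\begin{stat}{Proposition 4.2}
The measure $\mu_X$ is steady and has positive density.
\end{stat}

\begin{pf}
By Lemma 2.3 a) we have $\|e^{-\bar x}\cZ-C_1dx\|_u\ll e^{-\theta u}$. So $e^{-\bar x}\cZ$ is steady with density $C_1$, and $\mu_0=(e^{-\bar x}\cZ)^{\otimes\Sigma_1}$ is steady with positive density. The measure $\mu_0$ is the analogue of $\mu_X$ in which all tuples of ideals are allowed.

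The generating series of the exponent vectors with admissible support is $q(t)\prod_i(1-t_i)^{-1}$, where
$$
q(t)=\sum_{J\text{ admissible}}\ \prod_{i\in J}t_i\prod_{i\notin J}(1-t_i).
$$
The same sum over all subsets $J$ equals $1$, and all subsets with at most one element are admissible. Hence $q-1$ has no terms of degree less than two.

By unique factorization, $\mu_X=\mathfrak m*\mu_0$. Here $\mathfrak m$ is the convolution product, over all $\fp$, of the polynomial $q$ evaluated at $t_i=\Nm\fp^{-1}\delta_{[\fp]}$, with $[\fp]$ placed in the $i$-th factor. We have
$$
\int e^{|\bar x|/3}d|\mathfrak m|\le\prod_\fp\bigl(1+O(\Nm\fp^{-4/3})\bigr)<\infty .
$$
The total mass of $\mathfrak m$ is $\prod_\fp q(\Nm\fp^{-1},\dots,\Nm\fp^{-1})$, an absolutely convergent product of positive numbers. Now apply Lemma 2.2 c).
\end{pf}

\section{Twisted products}

\sub{5.1}
Let $B^-\supset S$ be the Borel subgroup opposite to $B$, and $U^-\subset B^-$ the unipotent radical of the parabolic subgroup opposite to $P$. For $\alpha\in\Delta_P$, the function $f_\alpha(pu)=\varpi_\alpha(p)^{-1}$ on $PU^-$ extends to a section of $L_{\varpi_\alpha}$. Its divisor is a Schubert divisor $W_\alpha$, and the $W_\alpha$ are the components of the complement of the big cell.

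Put $I=\Sigma_1\sqcup\Delta_P$. For $i\in\Sigma_1$ let $D_i=(X_i\times G)/P$ and $\kappa_i=1$. For $\alpha\in\Delta_P$ let
$$
D_\alpha=\pi^{-1}(W_\alpha),\qquad \kappa_\alpha=\langle2\rho_P,\check\alpha\rangle\ge2,\qquad n_\alpha=-\eta\circ\check\alpha\in N .
$$
The formula $\psi(x)=\sum_{i\in I}n_i\otimes x_i$ defines a homomorphism $\cC^I\to N\otimes\cC$, which restricts to a linear map $\R^I\to N_\R$. Put
$$
V=\{u\in\R^I\mid\psi(u)=0\},\qquad V^+=V\cap\R^I_{\ge0}.
$$

\begin{stat}{Proposition 5.1}
The pairing $(D_i,u)\mapsto u_i$ identifies $V$ with the dual of $\Pic(Y)_\R$ and $V^+$ with the dual cone of $\Eff(Y)$. The cone $V^+$ contains a vector $u^0$ with all coordinates positive. The divisor $\sum\kappa_iD_i$ is anticanonical.
\end{stat}

\begin{pf}
The map $(t,pu)\mapsto(t\eta(p),u)$ identifies $Y-\bigcup D_i$ with $T\times U^-$. This variety has trivial Picard group, and its units modulo constants are the characters $m\in M$. The unit given by $m$ is $m(t)\prod_\alpha f_\alpha(g)^{\langle m,n_\alpha\rangle}$, whose divisor is $\sum_{i\in I}\langle m,n_i\rangle D_i$. So $\Pic(Y)=\Z^I/M$, with dual space $V$.

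The split connected solvable group $T\times B^-$ acts on $Y$ with open orbit $Y-\bigcup D_i$. By Borel's fixed point theorem, each non-empty complete linear system contains an invariant divisor. Hence the $D_i$ generate $\Eff(Y)$.

To find $u^0$, put $u^0_\alpha=1$. Since $\Sigma$ is complete, we can write $-\sum_{i\in I}n_i=\sum_{i\in\Sigma_1}t_in_i$ with $t_i\ge0$. Put $u^0_i=1+t_i$ for $i\in\Sigma_1$.

Finally, an invariant volume form on $T$ is $P$-invariant. It defines a rational section of $\omega_{Y/W}$ with divisor $-\sum_{i\in\Sigma_1}D_i$. The last claim follows from $\omega_Y=\omega_{Y/W}\otimes\pi^*L_{-2\rho_P}$.
\end{pf}

\sub{5.2}
We give $\mathcal O(D_\alpha)=\pi^*L_{\varpi_\alpha}$ the metric pulled back from $W$. Every point of $Y(F_v)$ is the image of a pair $(x,k)$ with $k\in\K_v$. For $i\in\Sigma_1$ we give $\mathcal O(D_i)$ at this point the metric of $\mathcal O(X_i)$ at $x$. This is well defined because $\eta(P(F_v)\cap\K_v)$ is compact. Tensor products give a metrization of every line bundle on $Y$. We call it {\em standard}; it is the one constructed in \cite[4.3]{ST}.

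Fix representatives $\gamma$ for $P(F)\ba G(F)$ and write $\gamma=p_\gamma k_\gamma$ with $p_\gamma\in P(\A)$, $k_\gamma\in\K$. Each $y\in Y^o(F)$ is the image of a unique pair $(t,\gamma)$ with $t\in T(F)$. Put
$$
d(y)=\dv(t\eta(p_\gamma)),\qquad h_i(y)=[j_i(d(y))]\quad(i\in\Sigma_1),\qquad h_\alpha(y)=h_\alpha(\gamma)\quad(\alpha\in\Delta_P).
$$
The standard height for $\mathcal O(D_i)$ is $\exp\bar h_i(y)$, for all $i\in I$.

We have $\eta(p)=\prod_\alpha(\eta\circ\check\alpha)(\varpi_\alpha(p))$. So, for fixed $\gamma$, the divisor $d(y)$ runs exactly $w_F^{\dim T}$ times through the solutions $d\in N\otimes\cD$ of
\begin{equation}\label{relation}
[d]+\sum_{\alpha\in\Delta_P}n_\alpha\otimes h_\alpha(\gamma)=0 .
\end{equation}
In particular $\bar h(y)\in V$. Therefore the standard height of $L$ is $\exp(\lambda\cdot\bar h(y))$ for any $\lambda\in\R^I$ with $\sum\lambda_i[D_i]=[L]$.

\sub{5.3}
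From now on $[L]$ lies in the interior of $\Eff(Y)$ and $\cL$ is the standard metrization. Write $a=a(L)$ and $b=b(L)$. Pairing $a[L]+[K_Y]$ with $u^0$ shows that $a>0$. This class lies on the boundary of $\Eff(Y)$, so $b\ge1$. Choose $c\in\R^I_{\ge0}$ with $a[L]+[K_Y]=\sum c_i[D_i]$ and put
$$
\ell=\kappa+c,\qquad \cF=\{u\in V^+\mid c\cdot u=0\}.
$$
Then $a[L]=\sum\ell_i[D_i]$ and all $\ell_i\ge1$. The cone $\cF$ is dual to the smallest face containing $a[L]+[K_Y]$, so $\dim\cF=b$.

For $d\in N\otimes\cD_\infty$ put $\varphi(d)=\sum_{i\in\Sigma_1}\ell_i\deg j_i(d)$. For $\xi\in N\otimes\cC$ and $x\in\cC^I$ put
$$
A_s(\xi)=\sum_{d\in N\otimes\cD_\infty,\ [d]=-\xi}e^{-(1+s)\varphi(d)},\qquad
\Psi_s(x)=e^{-(c+s\ell)\cdot\bar x}A_s(\psi(x)).
$$
The measure $\mu=\mu_X\otimes\mu_W$ on $\cC^I$ is steady with positive density, by Propositions 3.2 and 4.2 and Lemma 2.2 b). We abbreviate
$$
Z(s)=w_F^{-\dim T}Z_{Y^o}(\cL,a(1+s)).
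$$

\begin{stat}{Proposition 5.3}
a) The series $Z(s)$ converges absolutely for $\re s>0$, and there $Z(s)=\int\Psi_s\,d\mu$.

b) Fix a norm on $N_\R$ given by the sum of the absolute values of the coordinates in some basis. There is an $\epsilon>0$ such that, with $f(u)=c\cdot u+\epsilon|\psi(u)|$,
\begin{equation}\label{psibound}
\|\chi_u\Psi_s\|\ll(1+|s|)\,e^{-f(u)-\re(s)\,\ell\cdot u}\qquad(u\in\Z^I,\ |\re s|\le\tfrac12).
\end{equation}
On $\R^I_{\ge0}$ the function $f$ is non-negative, and its zero set is $\cF$.
\end{stat}

\begin{pf}
b) The function $\varphi$ is Lipschitz and $\varphi(d)\gg|d|$. The map $N\otimes\cD_\infty\to N\otimes\cC$ is a covering of the identity component, and $A_s$ vanishes on the other components. Thus $A_s(\xi)$ is a sum over a coset of a fixed discrete subgroup, on which $|d|\gg|\deg\xi|$. Each term and its local Lipschitz constant are $O((1+|s|)e^{-\varphi(d)/2})$. The sum of $e^{-\varphi(d)/4}$ over the coset is bounded, and the remaining factor $e^{-\varphi(d)/4}$ is at most $e^{-\epsilon|\deg\xi|}$. So $A_s$ is holomorphic in $s$ and (\ref{psibound}) holds. The last assertion is clear.

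a) Split $d(y)=d_f+d_\infty$ and put $x=([j(d_f)],h_P(\gamma))\in\cC^I$. Then (\ref{relation}) reads $[d_\infty]=-\psi(x)$, and
$$
H_\cL(y)^{-a(1+s)}=e^{-\kappa\cdot\bar x}\,e^{-(c+s\ell)\cdot\bar x}\,e^{-(1+s)\varphi(d_\infty)}.
$$
The first factor is the weight which $(d_f,\gamma)$ carries in $\mu$. Summing over $d_\infty$, and then over $(d_f,\gamma)$, gives the formula for real $s>0$, where all terms are positive. For $0<s\le\frac12$ the integral is finite by (\ref{psibound}), because $\|\mu\|_u\ll1$ and the support of $\mu$ is bounded below. The heights are bounded below, so we have absolute convergence, and hence the formula, for all $\re s>0$.
\end{pf}

\section{Meromorphic continuation}

\sub{6.1}
Choose generators $z_1,\dots,z_k$ of the cone $\cF$ with $\ell\cdot z_j=1$. Their coordinates lie in $[0,1]$. We view them as elements of $\cC^I$ through $\R\subset\cC$.

\begin{stat}{Proposition 6.1}
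There is a $\theta>0$ with the following property. For $0<t\le1$, the function $(1-e^{-ts})^kZ(s)$ extends holomorphically to the strip $-\theta<\re s<\frac12$. It is $O(1+|s|)$ there, uniformly in $t$.
\end{stat}

\begin{pf}
Since $\psi(z_j)=0$ and $c\cdot z_j=0$, we have $\Psi_s(x+tz_j)=e^{-ts}\Psi_s(x)$. Put $\nu=\nabla_{tz_1}\cdots\nabla_{tz_k}\mu$. For $0<\re s<\frac12$ we obtain
\begin{equation}\label{main}
(1-e^{-ts})^kZ(s)=\int\Psi_s\,d\nu=\sum_{u\in\Z^I}\nu(\chi_u\Psi_s).
\end{equation}
Each term is holomorphic for $|\re s|<\frac12$. The support of $\nu$ is bounded below, so only those $u$ occur whose coordinates exceed a fixed constant.

Let $I_j$ be the set of indices at which $z_j$ is non-zero. Then $tz_j$ is a sum of steps in the directions $i\in I_j$. From $\nabla_{z+z'}=\nabla_z+\delta_z*\nabla_{z'}$ and the steadiness of $\mu$ we get, for some $\theta_0>0$,
$$
\|\nabla_{tz_j}\mu\|_u\ll\exp\bigl(-\theta_0\min_{i\in I_j}u_i\bigr).
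$$
By (\ref{inherit}) the measure $\nu$ satisfies this bound for every $j$. Hence
$$
\|\nu\|_u\ll e^{-\theta_0g(u)},\qquad g(u)=\max_j\min_{i\in I_j}u_i .
$$

The function $f+\theta_0g$ is Lipschitz and homogeneous of degree one. It is positive on $\R^I_{\ge0}-\{0\}$. Indeed, $f$ and $g$ are non-negative there. If $f(u)=0$, then $u=\sum t_jz_j$ with all $t_j\ge0$ and some $t_j>0$, and then $u_i>0$ for all $i\in I_j$.

By compactness, $f(u)+\theta_0g(u)\ge2\theta\,\ell\cdot u$ on $\R^I_{\ge0}$ for some $0<\theta<\frac12$. For the $u$ occurring in (\ref{main}) the same holds up to $O(1)$. Together with (\ref{psibound}) this gives
$$
|\nu(\chi_u\Psi_s)|\ll(1+|s|)\,e^{-\theta\,\ell\cdot u}\qquad(-\theta<\re s<\tfrac12).
$$
So the series in (\ref{main}) converges locally uniformly in the strip, with the stated bound.
\end{pf}

\sub{6.2}
It follows that $Z(s)$ is meromorphic for $\re s>-\theta$. Given $s\ne0$ in the strip, take $t=1/(1+|s|)$. Then $|1-e^{-ts}|\gg t|s|$. Hence $Z$ is holomorphic at $s$, and
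\begin{equation}\label{growth}
|Z(s)|\ll|s|^{-k}(1+|s|)^{k+1}.
\end{equation}
The behavior at $s=0$ is given by the next statement, which is proved in section 7.

\begin{stat}{Proposition 6.2}
We have $Z(s)\asymp s^{-b}$ for real $s\to0^+$.
\end{stat}

\sub{6.3}
We can now prove the theorem of Strauch and Tschinkel.

\begin{stat}{Theorem 6.3}
Let $L$ be a line bundle on $Y$ whose class is interior to $\Eff(Y)$, and let $\cL$ be its standard metrization.

a) The series $Z_{Y^o}(\cL,s)$ converges absolutely for $\re s>a(L)$. For some $\delta>0$ it continues meromorphically to $\re s>a(L)-\delta$. Its only pole in this half-plane is at $a(L)$, and has order exactly $b(L)$.

b) There is a constant $c(\cL)>0$ such that, as $H\to\infty$,
$$
N_{Y^o}(\cL,H)=c(\cL)H^{a(L)}(\log H)^{b(L)-1}(1+o(1)).
$$
More precisely, $N_{Y^o}(\cL,H)=H^{a(L)}\,p(\log H)+O(H^{a(L)-\delta'})$ for a polynomial $p$ of degree $b(L)-1$ and some $\delta'>0$.
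\end{stat}

\begin{pf}
Part a) follows, with $\delta=a\theta$, from Proposition 5.3 and 6.2. Proposition 6.2 also shows that $C=\lim_{s\to a}(s-a)^bZ_{Y^o}(\cL,s)$ is positive.

For b) we use the standard Tauberian theorems. Let $\sum H_n^{-s}$, with $H_n>0$, converge for $\re s>a>0$. Suppose that it continues meromorphically to a larger half-plane, where its only pole is at $a$, of order $b$ and with leading coefficient $C$. Then
$$
\#\{n\mid H_n\le H\}\sim\frac{C}{a\,(b-1)!}H^a(\log H)^{b-1}
$$
by \cite[Th\'eor\`eme III]{De}. If the continuation also has polynomial growth in vertical strips, the count is $H^ap(\log H)+O(H^{a-\delta'})$; see the appendix of \cite{CT}, or \cite[Theorem B]{PTZ}. The growth condition is (\ref{growth}).
\end{pf}

\section{The order of the pole}

We prove Proposition 6.2. Let $0<s\le\frac12$. We use the following formula. If $\lambda$ is a linear form which is positive on the generators $w_j$ of a simplicial cone, then the integral of $e^{-\lambda}$ over the cone is a constant multiple of $\prod_j\lambda(w_j)^{-1}$.

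\sub{7.1}
{\em The upper bound.} By (\ref{psibound}) and $\|\mu\|_u\ll1$,
$$
Z(s)\ll\int_{\R^I_{\ge0}}e^{-f(u)-s\ell\cdot u}\,du .
$$
Cut the orthant into finitely many simplicial cones on which $f$ is linear. Each contributes a constant times $\prod_j(f(w_j)+s\,\ell\cdot w_j)^{-1}$. The generators with $f(w_j)=0$ are linearly independent elements of $\cF$, so there are at most $b$ of them. Hence $Z(s)\ll s^{-b}$.

\sub{7.2}
{\em The lower bound.} Let $\Omega$ be a small ball around $0$ in $\cC^I$. Then $A_s\gg1$ on $\psi(\Omega)$. So for $u\in V$ we have $\Psi_s\gg e^{-(c+s\ell)\cdot u}$ on $u+\Omega$.

Since $\mu$ has positive density, $\mu(u+\Omega)\gg1$ once all coordinates of $u$ are large. This holds for all $u\in u^1+V^+$ if $u^1$ is a large multiple of $u^0$. For each $x$, the set of $u\in V$ with $x\in u+\Omega$ has bounded volume. As $\Psi_s$ and $\mu$ are non-negative,
$$
Z(s)\gg\int_{u^1+V^+}\Bigl(\int_{u+\Omega}\Psi_s\,d\mu\Bigr)du\gg\int_{V^+}e^{-(c+s\ell)\cdot u}\,du .
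$$
The cone $V^+$ spans $V$, because it contains $u^0$. Choose $b$ independent vectors in $\cF$ and complete them to a basis of $V$ contained in $V^+$. The integral over the cone spanned by this basis is $\gg s^{-b}$.\hfill$\Box$

\section{Technical lemmas}

\sub{8.1}
\begin{pf}[Proof of Lemma 2.2]
a) Put $\Phi(x)=\mu(\phi(\,\cdot-x))$. A step in direction $i$ changes $\Phi(x)$ by $O(e^{-\theta\bar x_i})$. We can move $x_i$ to any class of larger degree by steps of degree one followed by a single further step. The total change is again $O(e^{-\theta\bar x_i})$. Two points whose degrees are all at least $t$ can be moved in this way to a common point, so their values differ by $O(e^{-\theta t})$. Hence the limit exists. As a function of $\phi$ it is linear, positive and translation invariant, so it is a multiple of the Haar integral.

Now take $\phi=\chi_0$, which has integral one. On $\R^I$ the function $\Phi$ is bounded and is supported in a translate of $\R^I_{\ge0}$. By Fubini's theorem,
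$$
\int_{\R^I}\Phi(u)e^{-s\sum u_i}du=(1+O(s))\int e^{-s\sum\bar x_i}d\mu .
$$
Substitute $u\mapsto u/s$ on the left and use dominated convergence.

b) Integrate a test function first over the factor which contains the direction of the step. Then use that the other measure has bounded mass on boxes. The density is found by testing on products of functions.

c) We may assume $\theta\le\epsilon$. Then
$$
\|\nabla_z(\mathfrak m*\mu)\|_u\le\int\|\nabla_z\mu\|_{u-\bar x}\,d|\mathfrak m|(x)\ll e^{-\theta u_i},
$$
and similarly $\|\mathfrak m*\mu\|_u\ll1$. The density follows by dominated convergence.

d) Let $1_i$ be the $i$-th basis vector of $\R^I\subset\cC^I$. A measure $\nu$ with support bounded below is the locally finite telescoping sum
$$
\nu=\sum_{m\ge0}\delta_{m1_i}*\nabla_{1_i}\nu .
$$
Applying this to $\mu$ in all directions gives $\|\mu\|_u\ll\sum_{m\in\Z^I}e^{-\theta|u-m|}\ll1$. Let $z$ be a step in direction $i$. Applying the same identity to $\nabla_z\mu$ in all other directions gives $\|\nabla_z\mu\|_u\ll e^{-\theta|u_i|}$.
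\end{pf}

\sub{8.2}
Let $\Lambda\subset\R^k$ be a lattice with successive minima $\lambda_1\le\dots\le\lambda_k$. Let $\Phi$ be supported in a fixed ball centered at $0$, with $\|\Phi\|\le1$ and $\Phi(0)=0$. We claim that
\begin{equation}\label{lattice}
\sum_{\xi\in\Lambda}\Phi(\xi)-\frac1{\covol\Lambda}\int\Phi\ \ll\ \lambda_1^{1/2-k}.
\end{equation}
By Minkowski's second theorem, $\covol\Lambda\asymp\prod\lambda_j$ and $\Lambda$ has a basis with lengths $\asymp\lambda_j$. If $\lambda_1$ exceeds the radius of the ball, the sum is zero and the second term is $O(\lambda_1^{-k})$.

Otherwise $\lambda_1\ll1$, and it suffices to prove the bound $O(\lambda_1^{1-k})$. If $\lambda_k\le1$, tile $\R^k$ by fundamental parallelotopes of diameter $O(\lambda_k)$. The difference is then $O(\lambda_k/\covol\Lambda)=O(\lambda_1^{1-k})$. If $\lambda_k>1$, both terms are $O(\prod_j(1+\lambda_j^{-1}))=O(\lambda_1^{1-k})$. This proves (\ref{lattice}).

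\sub{8.3}
\begin{pf}[Proof of Lemma 2.3]
Let $r\in\{1,2\}$ and $g\in GL_r(\A)$. Consider the lattice
$$
\Lambda=\{\xi g_\infty\mid\xi\in F^r,\ \|\xi g_v\|_v\le1\text{ for all }v\nmid\infty\}\subset(F\otimes_{\mathbf Q}\R)^r .
$$
It has rank $k=rn_F$, and its covolume is a constant times $|\det g|$. For a non-zero $\xi$ as above, $\prod_v\|\xi g_v\|_v\le|\xi g_\infty|^{n_F}$. So $e^{h_{\min}(g)}\le\lambda_1^{n_F}$, and Minkowski's inequality $\lambda_1^k\ll\covol\Lambda$ gives c).

Next we show that, for some $C>0$ depending only on $F$ and $r$,
\begin{equation}\label{vectors}
\|\cP_g*\cZ-C|\det g|^{-1}e^{r\bar x}dx\|_u\ll e^{(r-\theta)(u-h_{\min}(g))}.
\end{equation}
By a partition of unity it is enough to test on a function $\phi$ supported in a small ball around a point $x_0\in\Box_u$. Multiply $g$ by a scalar idele whose divisor has class $x_0$. This translates $\cP_g$ by $-x_0$, lowers $h_{\min}(g)$ by $\bar x_0$, and multiplies $|\det g|$ by $e^{-r\bar x_0}$. So we may assume $x_0=0$ and $u=0$.

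Lift $\phi$ to a function $\tilde\phi$ supported near $0$ in $\cD_\infty$, and put $\Phi(\xi)=\tilde\phi((\log\|\xi_v\|_v)_{v|\infty})$. Then $\Phi$ is supported in a fixed compact set not containing $0$, and $\|\Phi\|\ll\|\phi\|$. In polar coordinates, $\int\Phi$ is a constant times $\int\phi\,e^{r\bar x}dx$.

As $\xi$ runs through the non-zero vectors of a line, the divisor of $\xi g$ defined in 2.3 runs $w_F$ times through the class $\htt(\xi g)$. Its sum with $\fa$ lies in $\cD_\infty$ exactly when $\xi g$ is integral at the finite places and its coordinates generate $\fa$. Therefore
$$
w_F\,(\cP_g*\cZ)(\phi)=\sum_{\xi\in\Lambda}\Phi(\xi).
$$
Now (\ref{lattice}) gives (\ref{vectors}), because $\lambda_1^{1/2-k}\le e^{-(r-\theta)h_{\min}(g)}$.

For $r=1$ and $g=1$ this is a). For $r=2$, convolve (\ref{vectors}) with $\sum_\fa\mu_F(\fa)\delta_{[\fa]}$, where $\mu_F$ is the M\"obius function. This removes $\cZ$ and divides the main term by $\zeta_F(2)$. It multiplies the error by at most $\zeta_F(2-\theta)<\infty$. This is b).
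\end{pf}

\section{Counting flags}

\sub{9.1}
Let $Q\supset B$ be a parabolic subgroup; we shall need $Q=P$ and $Q=G$. Put $r=\#\Delta^Q$ and $h^Q=(h_\alpha)_{\alpha\in\Delta^Q}$. Let $2\rho^Q=2\rho_B-2\rho_Q$ be the sum of the positive roots of $G_Q$. For $g\in G(\A)$ put $\omega(g)=e^{-2\rho^Q(\bar h(g))}$ and
$$
\nu_{Q,g}=\sum_{\gamma\in B(F)\ba Q(F)}\omega(\gamma g)\,\delta_{h^Q(\gamma g)},\qquad
E(s,g)=\sum_{\gamma\in B(F)\ba Q(F)}\omega(\gamma g)^{1+s}.
$$
Both depend only on the Levi component of $g$ in an Iwasawa decomposition. On $G_Q(\A)$, the function $E$ is the spherical Eisenstein series of the Borel subgroup $B\cap G_Q$. We use it only for real $s>0$. The following facts are classical.

\begin{itemize}
\item[(A)] The series $E(s,g)$ converges for $s>0$ (Godement's criterion, \cite[II.1.5]{MW}).
\item[(B)] Let $U$ be the unipotent radical of $B\cap G_Q$ and let $\zeta_F^*$ be the completed Dedekind zeta function. For $s>0$, the mean of $E(s,\cdot)$ over the compact quotient $U(F)\ba U(\A)$ is
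$$
\sum_w\ \prod_{\beta>0,\ w\beta<0}\frac{\zeta_F^*\bigl((1+2s)\langle\rho^Q,\check\beta\rangle\bigr)}{\zeta_F^*\bigl(1+(1+2s)\langle\rho^Q,\check\beta\rangle\bigr)},
$$
where $w$ runs over the Weyl group of $G_Q$. This is the Gindikin--Karpelevich formula for the constant term (\cite{La1}, \cite[\S2]{FMT}).
\item[(C)] If $Z_Q$ is the center of $G_Q$, then $Z_Q(\A)G_Q(F)\ba G_Q(\A)$ has finite invariant volume \cite{Bo}.
\end{itemize}

For $\alpha\in\Delta^Q$ we have $\langle2\rho^Q,\check\alpha\rangle=2$. For $\alpha\in\Delta_Q$, the class $h_\alpha(\gamma g)$ does not depend on $\gamma\in Q(F)$. So there is a number $C(g)>0$ with
\begin{equation}\label{laplace}
E(s,g)=C(g)^s\int e^{-2s\sum\bar x_\alpha}\,d\nu_{Q,g}.
\end{equation}
The support of $\nu_{Q,g}$ is bounded below by 3.1. By (A), for every $\epsilon>0$,
\begin{equation}\label{crude}
\nu_{Q,g}(\{x\mid|\bar x|\le t\})\ll_{\epsilon,g}e^{\epsilon t}.
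\end{equation}

\sub{9.2}
We first count along the projective lines attached to the simple roots.

\begin{stat}{Lemma 9.2}
The measure $\nu=\nu_{Q,g}$ is steady.
\end{stat}

\begin{pf}
Implied constants may depend on $g$. We extend vectors $u\in\R^{\Delta^Q}$ by zero to $\R^\Delta$. Fix $\alpha\in\Delta^Q$ and a step $z$ in direction $\alpha$. Let $P_\alpha\subset Q$ be the parabolic subgroup with $\Delta^{P_\alpha}=\{\alpha\}$. Let $\varrho:P_\alpha\to GL_2$ be the representation which is trivial on the unipotent radical, has $\varrho\circ\iota_\alpha={\rm id}$, and is ${\rm diag}(\alpha\varpi_\alpha^{-1},\varpi_\alpha^{-1})$ on $S$.

Each $p\in P_\alpha(\A)$ has the form $b\,\iota_\alpha(k)$, with $b\in B(\A)$ and $k$ in the standard maximal compact subgroup of $SL_2(\A)$. Hence
\begin{equation}\label{rankone}
h_\alpha(p)=\htt\bigl((0,1)\varrho(p)\bigr),\qquad
\log|\det\varrho(p)|=2\bar h_\alpha(p)-\alpha(\bar h(p)).
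\end{equation}
The map $\sigma\mapsto(0,1)\varrho(\sigma)$ identifies $B(F)\ba P_\alpha(F)$ with $\mathbf P^1(F)$.

We group the terms of $\nu$ by cosets in $P_\alpha(F)\ba Q(F)$. On a coset, the $h_\beta$ with $\beta\ne\alpha$ are constant. In each coset choose $\gamma$ with $\bar h_\alpha(\gamma g)$ minimal. Write $\gamma g=pk$ with $p\in B(\A)$, $k\in\K$, and put $y=\bar h(\gamma g)$. By (\ref{rankone}), $h_{\min}(\varrho(p))=y_\alpha$, and the coset contributes to $\nu$ the measure
$$
\omega(\gamma g)\,e^{2y_\alpha}\,\bigl(e^{-2\bar x_\alpha}\cP_{\varrho(p)}\bigr)\otimes\bigotimes_{\beta\in\Delta^Q-\{\alpha\}}\delta_{h_\beta(\gamma g)}.
$$
Apply Lemma 2.3 b). The main term of $e^{-2\bar x_\alpha}\cP_{\varrho(p)}$ is a Haar measure, which $\nabla_z$ annihilates. Therefore
\begin{equation}\label{cosets}
\|\nabla_z\nu\|_u\ll\sum_\gamma\omega(\gamma g)\,e^{-\theta(u_\alpha-y_\alpha)}.
\end{equation}
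Here $\gamma$ runs over those chosen representatives which satisfy $|y_\beta-u_\beta|\le1$ for all $\beta\in\Delta^Q-\{\alpha\}$.

For these $\gamma$ we have $\alpha(u)-\alpha(y)=2(u_\alpha-y_\alpha)+O(1)$. Lemma 2.3 c) and (\ref{rankone}) give $\alpha(y)\le O(1)$. Hence
$$
u_\alpha-y_\alpha\ge\tfrac12\alpha(u)-O(1).
$$
As $y_\alpha$ is bounded below, this also shows that $|y|\ll1+|u|$. From (\ref{crude}) and (\ref{cosets}) we conclude that, for every $\epsilon>0$,
\begin{equation}\label{onealpha}
\|\nabla_z\nu\|_u\ll_\epsilon e^{\epsilon|u|-\theta\alpha(u)/2}.
\end{equation}

Now choose a step $z_\alpha$ in each direction $\alpha\in\Delta^Q$. By (\ref{inherit}), the measure $\prod_\alpha\nabla_{z_\alpha}\nu$ satisfies (\ref{onealpha}) for every $\alpha$. Its support is bounded below, so we need only consider $u$ whose coordinates exceed a fixed constant. For such $u$,
$$
2\rho^Q(u)=2\sum u_\alpha\ge2|u|-O(1).
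$$
The form $2\rho^Q$ is a positive combination of the $\alpha\in\Delta^Q$. So some $\alpha$ has $\alpha(u)\ge\theta'|u|-O(1)$, with a fixed $\theta'>0$. Take $\epsilon=\theta\theta'/4$ and apply Lemma 2.2 d).
\end{pf}

\sub{9.3}
Next we determine how the density depends on $g$.

\begin{stat}{Lemma 9.3}
The density of $\nu_{Q,g}$ is a positive number $R_Q$ which does not depend on $g$.
\end{stat}

\begin{pf}
By Lemma 2.2 a) and (\ref{laplace}), the density is
$$
R(g)=\lim_{s\to0^+}(2s)^rE(s,g).
$$
It suffices to consider $g\in G_Q(\A)$. Let $\K'=\K\cap G_Q(\A)$, with its Haar probability measure. The function $R$ is left invariant under $Z_Q(\A)G_Q(F)$.

For $b\in(B\cap G_Q)(\A)$, $k\in\K'$ and $g'\in G_Q(\A)$ we have $\omega(bkg')=\omega(bk)\,\omega(kg')$. This has two consequences. First, $E(s,gg')/E(s,g)$ lies between the minimum and the maximum of $\omega(kg')^{1+s}$ over $k\in\K'$. So $R$ is continuous, and the convergence to $R$ is bounded on compact sets. Second,
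$$
\int_{\K'}E(s,gkg')\,dk=E(s,g)\int_{\K'}\omega(kg')^{1+s}dk .
$$
On $(B\cap G_Q)(\A)$ the function $\omega$ is the modular character. Hence $\int_{\K'}\omega(kg')\,dk=1$, by the usual integration formula for the Iwasawa decomposition. Letting $s\to0^+$, we find
$$
\int_{\K'}R(gkg')\,dk=R(g).
$$
Jensen's inequality now gives
$$
\int_{\K'}e^{-R(gkg')}dk\ge e^{-R(g)},
$$
with equality only if $R(gkg')=R(g)$ for all $k$. Both sides are bounded continuous functions of $g$ on the quotient in (C). They have the same finite integral, because the measure is right invariant. So equality holds everywhere. Taking $k=1$ shows that $R$ is constant.

Finally, multiply (B) by $(2s)^r$ and let $s\to0^+$. The mean of $(2s)^rE(s,\cdot)$ tends to $R_Q$. All terms of the sum are positive. The integer $\langle\rho^Q,\check\beta\rangle$ equals $1$ for the $r$ simple roots and is at least $2$ for the other positive roots. So the term of the longest element has a pole of order $r$ at $s=0$. Hence $R_Q>0$.
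\end{pf}

\sub{9.4}
\begin{pf}[Proof of Proposition 3.2]
Since $2\rho_B=2\rho_P+2\rho^P$, we have on $\cC^\Delta=\cC^{\Delta_P}\times\cC^{\Delta^P}$ the identity
$$
\nu_{G,1}=\sum_{\gamma\in P(F)\ba G(F)}e^{-2\rho_P(\bar h(\gamma))}\,\delta_{h_P(\gamma)}\otimes\nu_{P,\gamma}.
$$
Let $\phi$ be a test function on $\cC^{\Delta_P}$, and let $\chi^t$ be the function $\chi_{(t,\dots,t)}$ on $\cC^{\Delta^P}$. Only finitely many $\gamma$ have $\phi(h_P(\gamma))\ne0$. For each of them $\nu_{P,\gamma}(\chi^t)\to R_P$ as $t\to\infty$, by Lemma 9.3. Thus
$$
\mu_W(\phi)=R_P^{-1}\lim_{t\to\infty}\nu_{G,1}(\phi\otimes\chi^t).
$$
We have $\|\phi\otimes\chi^t\|\ll\|\phi\|$. So the bounds on $\nu_{G,1}$ and on its differences in the directions $\alpha\in\Delta_P$, given by Lemma 9.2, pass to $\mu_W$. Its support is bounded below by 3.1. Hence $\mu_W$ is steady. Applying the same formula to translates of $\phi$ shows that its density is $R_G/R_P>0$.
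\end{pf}

\end{document}
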